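\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Vogel-Fulcher-Tammann law for the viscosity of an elastic liquid in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Vogel-Fulcher-Tammann law for the Green-Kubo viscosity of a three-dimensional model liquid, in which local relaxation events obey detailed balance, have stress-dependent barriers and interact through elastic waves. Matching upper and lower bounds show that the viscosity is set by the lifetime at which long-lived regions percolate. For an exponential density of traps, this gives $\ln\tau\simeq T_0\ln(1/p_c)/(T-T_0)$, where $p_c$ is the percolation threshold, whereas without the interaction the viscosity is infinite below $2T_0$. We also show that the growth of the elastic interaction range does not by itself give super-Arrhenius behaviour, and obtain the finite-size length and the crossover to the Arrhenius law at low temperature.
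\end{abstract}

\maketitle

A liquid cooled towards the glass transition becomes more viscous by some fifteen orders of magnitude while its structure hardly changes, and there is still no agreement on the reason \cite{dyre,rev1,rev2}. The relaxation time is commonly fitted by the Vogel-Fulcher-Tammann (VFT) law,
\begin{equation}
\tau=\tau_0\exp\left(\frac{A}{T-T_0}\right).
\label{vft}
\end{equation}
Entropy theories arrive at this form by scaling arguments \cite{adam,ktw}, and some kinetically constrained lattice models have a related singularity \cite{tbf}. Neither approach calculates the relaxation of shear stress, which defines the viscosity.

An elastic explanation was put forward by Trachenko \cite{tra}. Each local relaxation event (LRE) sends out shear waves, which shift the barriers of other events by $q_a\Delta p$, where $q_a$ is the activation volume and $\Delta p$ the local shear stress. Adding stresses that fall as $1/r^3$ out to $d_{\rm el}=c\tau$, with $c$ the speed of sound, gives a barrier that grows as $\ln d_{\rm el}$, and hence Eq.~(\ref{vft}). The growth stops when $d_{\rm el}$ reaches the sample size $L$. This argument treats stress as a scalar of one sign, and its validity in equilibrium was stated without derivation. Simulations have since confirmed that LREs interact elastically \cite{lem,chacko}. However, simulations of thermal elastoplastic models, in which the events are irreversible, give Arrhenius behaviour \cite{ozawa,tahaei}.

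A second route to Eq.~(\ref{vft}) is the trap model \cite{bouchaud,bcm,monthus}. For an exponential density of traps, the time at which the fraction of unrelaxed regions falls to a prescribed level has the VFT form. Here $A$ depends on the level, which is arbitrary. Moreover, the integral of the relaxation function diverges as a power law already at $2T_0$ \cite{odagaki,monthus}, and so does the viscosity in soft glassy rheology, the mechanical version of the model \cite{sgr}.

In this paper, we couple traps by the full equations of elasticity and bound the viscosity from both sides, with no mean-field or closure approximation. The bounds give Eq.~(\ref{vft}) with a definite value of $A$. To our knowledge, this is the first proof of the VFT law for the viscosity of a three-dimensional mechanical model in equilibrium. We then discuss fragility, finite-size effects and the removal of the divergence at $T_0$.

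We begin with the model. A periodic cube of side $L=nd$, $n\ge8$, and volume $\Omega$ is divided into the Wigner-Seitz cells of the body-centred cubic lattice with constant $d$. Each cell is a relaxing region. A cell $i$ on a corner site sits in a trap of depth $E_i\ge0$. The body-centre cells represent the interstitial liquid and have $E_i=0$. Two corner cells touch only if they are nearest neighbours on the simple cubic lattice, and they then share a square face. We use this geometry because the percolation theorems that we need are available for that lattice.

Between events, the velocity ${\bf v}$ and the stress tensor $\sigma$ obey
\begin{equation}
m\dot{\bf v}=\nabla\cdot\sigma,\qquad \dot\sigma={\sf C}\,\nabla^{s}{\bf v},
\label{wave}
\end{equation}
where $m$ is the mass density, $\nabla^s$ the symmetrized gradient and ${\sf C}$ the isotropic elastic tensor with shear modulus $G$. Shear waves travel at $c=\sqrt{G/m}$.

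The energy is the sum of the kinetic and elastic energies minus $\sum_iE_i$. In equilibrium at $\beta=1/kT$, the depths of the corner cells are independent, with density
\begin{equation}
\frac{\rho(E)e^{\beta E}}{Z(\beta)},\qquad Z(\beta)=\int_0^\infty\rho(E)e^{\beta E}{\rm d}E,
\label{eq}
\end{equation}
where $\rho$ is the normalized density of traps. The fields ${\bf v}$ and $\sigma$ are Gaussian white noises, independent of each other and of the depths:
\begin{equation}
\begin{split}
\Big\langle\Big(\int\alpha:\sigma\Big)^2\Big\rangle&=kT\int\alpha:{\sf C}\alpha,\\
\Big\langle\Big(\int m{\bf w}\cdot{\bf v}\Big)^2\Big\rangle&=mkT\int{\bf w}^2
\end{split}
\label{cov}
\end{equation}
for square-integrable $\alpha$ and ${\bf w}$. Equations (\ref{wave}) are linear and conserve energy, so they preserve this distribution.

Let $s_i$ be the deviatoric stress field in cell $i$. An LRE occurs in this cell at the rate $1/\tau_i$, where
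\begin{equation}
\tau_i=\tau_h\exp\{\beta[E_i+u(s_i)]\},\qquad\tau_h=\tau_0e^{\beta V_0},
\label{rate}
\end{equation}
and $V_0$ is the bare barrier. The event replaces $(E_i,s_i)$ by a new pair, drawn from the equilibrium distribution weighted by $1/\tau_i$. In particular, a corner cell draws its new depth from $\rho$. The equilibrium flux between two states of a cell is symmetric in the two states, so detailed balance holds. Mechanically, the event is a plastic shear of the cell. It radiates waves and leaves behind the Eshelby $1/r^3$ field \cite{eshelby}.

The function $u$ is the effect of stress on the barrier. Let ${\sf e}=(\hat{\bf x}\hat{\bf x}-\hat{\bf y}\hat{\bf y})/2$, and let $\Delta p$ be the cell average of ${\sf e}:\sigma$. We allow any $u\ge-V_0$ with $|u|\le q_a|\Delta p|$. This includes the rule of Ref.~\cite{tra}, cut off so that barriers are not negative. By Eq.~(\ref{cov}), $\Delta p$ has variance $2GkT/d^3$, so $\langle e^{\pm2\beta u}\rangle\le2e^{2\beta W}$ with $W=2Gq_a^2/d^3$. Any $Y$ linear in the fields is Gaussian at fixed depths, and the Cauchy-Schwarz inequality gives, at fixed depths,
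\begin{equation}
\langle e^{\pm\beta u(s_i)}Y^2\rangle\le M\langle Y^2\rangle,\qquad M=\sqrt6\,e^{\beta W}.
\label{M}
\end{equation}

We define $\tau$ as the Maxwell time $\eta/G$, where $\eta$ is the Green-Kubo viscosity. With ${\cal N}=(GkT\Omega)^{-1/2}$, the total shear stress $f={\cal N}\int{\sf e}:\sigma$ has unit variance, and we put
\begin{equation}
\tau(z)=\int_0^\infty e^{-zt}\langle f(t)f(0)\rangle\,{\rm d}t .
\end{equation}
Then $\tau$ is obtained as $z\to0$ and $L\to\infty$. Our bounds apply to every limit point, in either order of limits.

We can now state the main result. For $0<p<1$, let $E_p$ be the depth exceeded with probability $p$ in the distribution (\ref{eq}), and let
\begin{equation}
\theta(p)=\tau_he^{\beta E_p}.
\end{equation}
A corner cell with $E_i>E_p$ will be called $p$-slow. At any instant, these cells form independent site percolation of density $p$ on the cubic lattice, whose threshold is $p_c\approx0.3116$ \cite{pc}.

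{\it Suppose that $Z(\beta')$ is finite for some $\beta'>\beta$. Then, for any $0<p<p_c<p'<1$,}
\begin{equation}
\frac{\theta(p')}{CM}\le\tau\le CM\theta(p)\left[1+\frac{d^2}{c^2\theta(p)^2}\right],
\label{main}
\end{equation}
{\it where $C$ depends only on $p$, $p'$ and the Poisson ratio.}

Below, $C$ and $\kappa$ denote positive constants of this kind, which may change from line to line. They do not depend on $T$, $\rho$, $u$, $c$ or $L$.

The idea that a percolation threshold selects the relevant barrier is that of critical path analysis \cite{ahl}, which has been justified for static scalar conductors \cite{kozlov}. Percolation of slow regions has often been invoked for glasses \cite{cohen,long,gao}, and a Maxwell liquid with frozen random barriers has been treated in the coherent potential approximation \cite{srm}. In Eq.~(\ref{main}), by contrast, each event changes the barrier landscape, the rates depend on stress, and stress is a tensor that propagates at a finite speed.

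To prove Eq.~(\ref{main}), we first write $\tau(z)$ in variational form. The generator of the dynamics is ${\cal A}-{\cal S}$. The part ${\cal A}$ is the time derivative along Eqs.~(\ref{wave}), and is skew-adjoint in the equilibrium scalar product. The events give ${\cal S}h=\sum_i(h-\bar h_i)/\tau_i$, where $\bar h_i$ is the average of $h$ over $(E_i,s_i)$ with weight $1/\tau_i$. Since $\tau_i\ge\tau_0$, ${\cal S}$ is bounded. It is self-adjoint, and
\begin{equation}
\langle h\,{\cal S}h\rangle=\sum_i\min_{h_i}\langle(h-h_i)^2/\tau_i\rangle,
\label{dir}
\end{equation}
where $h_i$ runs over functions that do not depend on $(E_i,s_i)$.

Let ${\cal B}=z+{\cal S}$, $\|h\|_\pm^2=\langle h\,{\cal B}^{\pm1}h\rangle$ and $\Phi=({\cal B}-{\cal A})^{-1}f$. Then $\tau(z)=\langle f\Phi\rangle=\|\Phi\|_+^2$. If ${\cal A}h=0$, we have $\langle hf\rangle=\langle h{\cal B}\Phi\rangle$, and the Cauchy-Schwarz inequality gives
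\begin{equation}
\tau(z)\ge\langle hf\rangle^2/\|h\|_+^2 .
\label{low}
\end{equation}
Next, split $\Phi$ into parts $\Phi_e$ and $\Phi_o$ that are even and odd in ${\bf v}$. They satisfy ${\cal B}\Phi_e=f+{\cal A}\Phi_o$ and ${\cal B}\Phi_o={\cal A}\Phi_e$. For any odd $j$ in the domain of ${\cal A}$, it follows that $\tau(z)=\langle(f+{\cal A}j)\Phi_e\rangle+\langle j{\cal B}\Phi_o\rangle$. Using the Cauchy-Schwarz inequality and $\tau(z)=\|\Phi_e\|_+^2+\|\Phi_o\|_+^2$, we find
\begin{equation}
\tau(z)=\min_{j\ {\rm odd}}\left(\|f+{\cal A}j\|_-^2+\|j\|_+^2\right),
\label{up}
\end{equation}
with the minimum at $j=\Phi_o$. Principles of this type are standard for nonreversible diffusions \cite{fp,klo}.

We need one estimate of the first term. Let $\epsilon$ be a traceless tensor field, which may depend on the depths, and let $Y_i$ be the contribution of cell $i$ to $Y={\cal N}\int\epsilon:\sigma$. Since $Y_i$ is linear in $s_i$, $\langle Y_ih\rangle=\langle Y_i(h-\bar h_i)\rangle$ for any $h$. Summing over $i$ gives $\langle Yh\rangle^2\le\langle h{\cal S}h\rangle\sum_i\langle\tau_iY_i^2\rangle$. With Eqs.~(\ref{cov}) and (\ref{M}), this yields
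\begin{equation}
\|Y\|_-^2\le\frac{2M\tau_h}{\Omega}\Big\langle\sum_ie^{\beta E_i}\int_i|\epsilon|^2\Big\rangle .
\label{minus}
\end{equation}

Two consequences follow before percolation enters. First, let us vary $c$ by varying $m$. In the variables $\sqrt m\,{\bf v}$ and $\sigma$, the equilibrium state and ${\cal S}$ are unchanged, and ${\cal A}=c{\cal A}_1$. Replacing $j$ by $j/c$ turns the bracket in Eq.~(\ref{up}) into $\|f+{\cal A}_1j\|_-^2+c^{-2}\|j\|_+^2$. Hence {\it $\tau(z)$ is a non-increasing function of $c$}: letting stress travel further between events never slows the liquid. This is an instance of the acceleration of Markov processes by nonreversible terms \cite{dlp}.

Second, remove the traps by setting all $E_i=0$. What remains is the setting of Ref.~\cite{tra} in equilibrium: one bare barrier, shifted by the stresses from other events. We take $j=0$ in Eq.~(\ref{up}). In Eq.~(\ref{low}) we take $h=f$, with $h_i$ equal to $f$ less the contribution of cell $i$. As $z\to0$, this gives
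\begin{equation}
\frac{\tau_0}{\sqrt6}\,e^{\beta(V_0-W)}\le\tau\le\sqrt6\,\tau_0e^{\beta(V_0+W)}
\label{arr}
\end{equation}
for every $c$ and $L$. The effective barrier therefore contains no term that grows as $\ln d_{\rm el}$. Physically, the Eshelby field changes sign with direction, and the equilibrium stress in a cell has the same distribution however many events contribute to it.

We now recall two theorems on site percolation on the cubic lattice. Until the proof is complete we set $d=1$, and write $Q(x,r)$ for the cube of half-side $r$ centred on site $x$.

(i) For $p<p_c$, the probability that $x$ is connected to the boundary of $Q(x,r)$ is at most $Ce^{-\kappa r}$ \cite{sharp}.

(ii) Call $Q(x,r)$ good if the configuration restricted to it has exactly one cluster of diameter at least $r/2$, and this cluster touches all six faces. For $p>p_c$, the cube is good with probability at least $1-Ce^{-\kappa r}$ \cite{gm,pp}.

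Both statements apply in the periodic box for $r\le r_n$, where $r_n$ is the integer part of $n/4$.

To obtain the upper bound, we construct a shear flow that does not deform the slow cells. Fix $p<p_c$. Call a configuration extended if some $x$ is connected to the boundary of $Q(x,r_n)$. By (i), the $p$-slow cells are extended with probability $b\le Cn^3e^{-\kappa n}$. Let $J$ be the smallest positive integer for which the $p^J$-slow cells are not extended. Percolation of density $p^l$ is distributed as the intersection of $l$ independent copies of density $p$, so ${\rm Prob}(J>l)\le b^l$.

No cluster $K$ of $p^J$-slow cells wraps around the box, and different clusters are more than $1/4$ apart. Let $\chi_K$ be a smooth function equal to one on $K$ and to zero beyond distance $1/8$ from it. Smoothing the indicator of a neighbourhood of $K$ gives such a function, with first and second derivatives bounded independently of $K$. Choose a site ${\bf r}_K$ of $K$ by a fixed rule, and put
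\begin{equation}
{\bf w}=-\frac13\sum_K\nabla\times\left[\chi_K\,({\sf e}\,{\bf r}')\times{\bf r}'\right],\qquad{\bf r}'={\bf r}-{\bf r}_K .
\end{equation}
This field is periodic and has zero divergence. Because ${\sf e}$ is traceless, $\nabla\times[({\sf e}\,{\bf r}')\times{\bf r}']=3{\sf e}\,{\bf r}'$. Hence $\epsilon={\sf e}+\nabla^s{\bf w}$ is traceless and vanishes on all $p^J$-slow cells. Near a cluster of linear size $\ell$, both $|{\bf w}|$ and $|\nabla{\bf w}|$ are at most $C\ell^2$.

We take $j=-{\cal N}\int m{\bf w}\cdot{\bf v}$ in Eq.~(\ref{up}). By Eqs.~(\ref{wave}), $f+{\cal A}j={\cal N}\int\epsilon:\sigma$. Wherever $\epsilon\ne0$, we have $\tau_he^{\beta E_i}\le\theta(p^J)$. On the event $J=1$, all moments of the size $\ell$ of the cluster at a given site are bounded, by (i). For $J>1$ we use $\ell\le Cn$. Equation (\ref{minus}) then gives
\begin{equation}
\begin{split}
\|f+{\cal A}j\|_-^2&\le CM[\theta(p)+\Delta_n],\\
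\Delta_n&=n^4\sum_{l\ge1}b^l\,\theta(p^{l+1}).
\end{split}
\label{rem}
\end{equation}

The term $\|j\|_+^2$ is the cost of readjusting the flow when the clusters change. By the same estimates, $\langle j^2\rangle=\langle\int{\bf w}^2\rangle/c^2\Omega\le C(1+bn^4)/c^2$. Interstitial cells do not contribute to Eq.~(\ref{dir}), since $j$ does not depend on stress. For a corner cell $i$, let $j_i$ and ${\bf w}_i$ be constructed with $E_i$ replaced by zero. Then $j_i=j$ unless $i$ is $p$-slow, so
\begin{equation}
\langle(j-j_i)^2/\tau_i\rangle\le\frac{M}{c^2\Omega\,\theta(p)}\Big\langle\int|{\bf w}-{\bf w}_i|^2\Big\rangle .
\end{equation}
If $J=1$, the replacement leaves $J=1$ and affects only the cluster of $i$, so the integral is at most $C\ell^7$. Otherwise it is at most $Cn^7$. Its average is bounded, because $bn^7\le C$. Summing over the $\Omega$ corner cells, we obtain
\begin{equation}
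\tau(z)\le CM\left[\theta(p)+\Delta_n+\frac{1}{c^2\theta(p)}\right]+\frac{Cz}{c^2}.
\label{upper}
\end{equation}
Finally, Markov's inequality gives $q\le e^{-(\beta'-\beta)E_q}Z(\beta')/Z(\beta)$ for all $q$. Thus $\theta(p^l)$ grows at most exponentially in $l$, and $\Delta_n\to0$ as $n\to\infty$. This proves the right-hand side of Eq.~(\ref{main}).

To obtain the lower bound, we use a static stress whose shear part is borne by slow cells alone. On symmetric tensor fields, define the scalar product
\begin{equation}
(\Sigma,\Sigma')=\frac{1}{G\Omega}\int\Sigma:{\sf C}^{-1}\Sigma' .
\end{equation}
By Eq.~(\ref{cov}), it is the covariance of the observables $h[\Sigma]={\cal N}\int\Sigma:{\sf C}^{-1}\sigma$ and $h[\Sigma']$. Also, $f=h[\Sigma_0]$ with $\Sigma_0=2G{\sf e}$.

For a set $S$ of corner cells, consider the closed subspace of fields with zero divergence whose deviatoric part vanishes outside $S$. Let $\Sigma_S$ be the orthogonal projection of $\Sigma_0$ on it, and let $\gamma(S)=(\Sigma_S,\Sigma_S)$. We denote by $g(q)$ the average of $\gamma(S)$ when $S$ is the set of $q$-slow cells. This is the shear modulus, in units of $G$, of a body in which these cells are solid and the others are an ideal fluid. It is a non-decreasing polynomial in $q$. It is positive for $q>0$, because a straight row of $n$ slow cells along $\hat{\bf x}$ can carry a uniform tension in a thin cylinder.

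We take $h=h[\Sigma_S]$ in Eq.~(\ref{low}). Since $\Sigma_S$ has zero divergence, ${\cal A}h=0$, and $\langle hf\rangle=\langle h^2\rangle=g(q)$. In Eq.~(\ref{dir}) we choose $h_i=h[\Sigma_{S\setminus i}]$. This depends on neither $E_i$ nor $s_i$, and equals $h$ unless $i\in S$. The subspaces for $S\setminus i$ and $S$ are nested, so at fixed depths $h-h_i$ has variance $\gamma(S)-\gamma(S\setminus i)$. Therefore
\begin{equation}
\langle h{\cal S}h\rangle\le\frac{M}{\theta(q)}\sum_i\langle\gamma(S)-\gamma(S\setminus i)\rangle=\frac{Mq\,g'(q)}{\theta(q)} .
\end{equation}
The last step is Russo's formula \cite{grimmett}, $g'=\sum_i\langle\gamma(S\cup i)-\gamma(S\setminus i)\rangle$, together with ${\rm Prob}(i\in S)=q$. The effect of the renewal of the slow network is thus bounded by the derivative of a static modulus.

Equation (\ref{low}) now reads $1/\tau(z)\le z/g+Mqg'/(g^2\theta)$. For any $0<p_1<p_2<1$, the mean value theorem applied to $1/g$ provides a $q$ between them with $g'/g^2\le1/[g(p_1)(p_2-p_1)]$. Hence
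\begin{equation}
\tau(z)\ge g(p_1)\left[z+\frac{Mp_2}{(p_2-p_1)\theta(p_2)}\right]^{-1}.
\label{lower}
\end{equation}
We set $p_2=p'$ and $p_1=(p_c+p')/2$. It remains to show that $g(p_1)\ge1/C$ for large $n$, that is, that a connected network is also rigid. We do this by passing a tension through chains of slow cells, keeping track of the bending moments.

Let ${\cal G}$ be the event that all cubes $Q(x,r_n)$ are good at density $p_1$. By (ii), its probability tends to one. On ${\cal G}$, let $R_x\ge1$ be the smallest integer such that $Q(x,r)$ is good for all $R_x\le r\le r_n$. Then ${\rm Prob}({\cal G},R_x>r)\le Ce^{-\kappa r}$. By uniqueness, the large clusters of these concentric cubes are nested, and we choose a cell $\pi(x)$ in the smallest of them.

For neighbours $x$ and $x'=x+\hat{\bf x}$, let $R=\max(R_x,R_{x'})$. The large cluster of $Q(x,R)$ contains a path of diameter at least $2R-1$ inside $Q(x',R)$, so it meets the large cluster of that cube. Thus $\pi(x)$ and $\pi(x')$ are joined by a self-avoiding path of slow cells within $Q(x,R'_x)$, where $R'_x=R+1$. Along each of the $n^2$ lattice rows parallel to $\hat{\bf x}$, these paths join into a closed chain that winds once around the box.

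To each cell $a$ of a chain we assign a force density ${\bf b}_a$, supported in the ball of radius $1/8$ at its centre, with total force $G\hat{\bf x}$ and zero torque about points on the axis of the row. A uniform density plus a rotational one achieves this, with $|{\bf b}_a|\le CGR'_x$ on the path from $\pi(x)$ to $\pi(x')$. For successive cells $a$ and $a'$, the convex hull of the two balls lies inside the two cells, and ${\bf b}_{a'}-{\bf b}_a$ has zero force and torque.

Korn's inequality states that, on a bounded convex domain, the $H^1$ distance of a field $\boldsymbol\phi$ from rigid motions is at most a constant times the $L^2$ norm of $\nabla^s\boldsymbol\phi$ \cite{korn}. By the Riesz theorem, there is then a symmetric stress $\Sigma_{aa'}$, supported in the hull and with $L^2$ norm at most $CGR'_x$, such that
\begin{equation}
\int\Sigma_{aa'}:\nabla\boldsymbol\phi=\int({\bf b}_{a'}-{\bf b}_a)\cdot\boldsymbol\phi
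\label{beam}
\end{equation}
for all smooth $\boldsymbol\phi$. Let $\Sigma$ be the sum of these stresses over all steps of all chains, and let $\Sigma=0$ if ${\cal G}$ fails.

For periodic $\boldsymbol\phi$, the right-hand sides of Eq.~(\ref{beam}) cancel around each chain, so $\Sigma$ has zero divergence. For $\boldsymbol\phi={\sf e}\,{\bf r}$ on an unwrapped chain, they add up to $Gn/2$. Summing over the rows gives $(\Sigma,\Sigma_0)=1/2$ on ${\cal G}$.

The chains may overlap, but each path has at most two steps touching a given cell $a$, and none unless $R'_x\ge|x-a|_\infty$. By Minkowski's inequality,
\begin{equation}
\Big\langle\int_a|\Sigma|^2\Big\rangle^{1/2}\le CG\sum_x\big\langle R_x'^2\,{\bf 1}_{{\cal G},\,R'_x\ge|x-a|_\infty}\big\rangle^{1/2}.
\end{equation}
The terms decay exponentially with $|x-a|$, so $\langle(\Sigma,\Sigma)\rangle\le C$. Since $\Sigma$ lies in the subspace on which we projected, $(\Sigma,\Sigma_0)=(\Sigma,\Sigma_S)$. Averaging and using the Cauchy-Schwarz inequality gives ${\rm Prob}({\cal G})/2\le[Cg(p_1)]^{1/2}$. This completes the proof of Eq.~(\ref{main}).

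We now derive the VFT law. Take the usual density of the trap model, $\rho=\beta_0e^{-\beta_0E}$ with $\beta_0=1/kT_0$, and let $\lambda=\beta_0-\beta$. For $T>T_0$, Eq.~(\ref{eq}) gives $E_p=\lambda^{-1}\ln(1/p)$, so
\begin{equation}
\theta(p)=\tau_h\,p^{-y},\qquad y=\frac{T_0}{T-T_0}.
\label{theta}
\end{equation}
By Eq.~(\ref{main}), at every $T>T_0$ the time $\tau$ lies between two VFT laws, with Arrhenius prefactors, whose constants $T_0\ln(1/p')$ and $T_0\ln(1/p)$ can be made as close as we wish. The prefactors stay finite and positive at $T_0$. Letting $T\to T_0$ and then $p,p'\to p_c$, we obtain
\begin{equation}
\tau=\tau_0\exp\left(\frac{A+o(1)}{T-T_0}\right),\qquad A=T_0\ln\frac{1}{p_c}.
\label{result}
\end{equation}

The elastic interaction is essential here. Without it ($c=0$, $u=0$), the cells relax independently and $\tau=\frac12\tau_h[1+Z(2\beta)/Z(\beta)]$, which is infinite for $T\le2T_0$. For any $c>0$, a deep trap can pass its stress to the cells around it without itself relaxing. This removes the divergence at $2T_0$, and replaces the arbitrary level of Ref.~\cite{monthus} by $p_c$. The value of $A$ depends on neither $c$ nor $q_a$. Reference \cite{rev2} proposes to test the role of facilitation by changing the propagation of mobility at a fixed distribution of barriers. Varying $c$ is such a change, and Eq.~(\ref{result}) shows that in this model the leading barrier is the same for all $c>0$.

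The VFT form does not require an exactly exponential density. Suppose only that $Z(\beta)\sim{\rm const}\,\lambda^{-\nu}$ as $\lambda\to0$, for some $\nu>0$. Then $\langle e^{-t\lambda E}\rangle=Z(\beta-t\lambda)/Z(\beta)\to(1+t)^{-\nu}$ for $t\ge0$. Hence $\lambda E$ converges in law to a gamma variable, and its quantiles converge too. Equation (\ref{main}) again gives the VFT law, now with
\begin{equation}
A=DT_0,\qquad\frac{1}{\Gamma(\nu)}\int_D^\infty t^{\nu-1}e^{-t}{\rm d}t=p_c .
\end{equation}
Every power-law singularity of $Z$ thus leads to the first power of $T-T_0$ in Eq.~(\ref{vft}). The exponent $\nu$ sets the fragility: $D\approx1.17$ for $\nu=1$, and $D\simeq\nu$ for large $\nu$.

We next ask how large a sample must be to have the bulk viscosity. We return to the exponential density, and let $z\to0$ at fixed $L$. From Eqs.~(\ref{rem}) and (\ref{theta}), $\Delta_n=\theta(p)n^4\sum_{l\ge1}(bp^{-y})^l$, which is less than $\theta(p)$ once $n\ge C(1+y)$. On the other hand, a single straight row of slow cells gives $g(p_1)\ge c_np_1^n$, with $c_n>0$ independent of $p_1$. With $p_2=2p_1$, Eq.~(\ref{lower}) then bounds $\tau$ below by a multiple of $p_1^{n-y}$, which diverges as $p_1\to0$ if $n<y$. Therefore the length
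\begin{equation}
\xi=\frac{d\,T_0}{T-T_0}\simeq\frac{d}{\ln(1/p_c)}\ln\frac{\tau}{\tau_0}
\end{equation}
separates two regimes. For $L\ge C(\xi+d)$ the bulk bounds (\ref{main}) hold. For $L<\xi$ the viscosity is infinite, because of rare rows of deep traps that span the sample. This length grows only as the logarithm of $d_{\rm el}$, and there is no crossover to Arrhenius behaviour at $d_{\rm el}=L$.

Equation (\ref{main}) also tells us when a divergence at a finite temperature occurs. If $Z$ is finite for all $\beta$, then $\tau$ is finite at all $T>0$. Otherwise, let $\beta_0>0$ be the supremum of the values at which $Z$ is finite. If $Z(\beta_0)<\infty$, the distribution (\ref{eq}) has a limit at $\beta_0$, and $\tau$ stays bounded. If $Z(\beta_0)=\infty$, the probability of any bounded range of depths tends to zero, and $\tau\to\infty$. Thus $\tau$ diverges on cooling to a positive temperature if and only if the partition function of a cell does.

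In particular, a largest depth $E_m$ removes the divergence. For the exponential density cut off at $E_m$, Eq.~(\ref{main}) holds at all temperatures, with
\begin{equation}
E_p=-\frac1\lambda\ln\left[p+(1-p)e^{-\lambda E_m}\right].
\end{equation}
For $\lambda E_m\gg1$, this is the VFT barrier. At $T_0$ it has the finite value $(1-p)E_m$. At low temperature it tends to $E_m$, and $\tau$ lies between Arrhenius laws with barriers $V_0+E_m\pm W$. The departure from the VFT law sets in at $(T-T_0)/T\sim kT_0/E_m$, which is a property of the material. A return towards Arrhenius behaviour is seen in experiments \cite{sti} and in recent simulations \cite{rev2}.

Before summarizing, we note the limits of these results. The density of traps is an input, as in other trap models, and is not derived from intermolecular forces. Equation (\ref{result}) fixes the leading term of $\ln\tau$, but not the prefactor or the rate at which the correction vanishes. The elasticity is linear, and the cells are not carried along by the flow. Finally, an event can release any shear stress in its cell. Models in which only particular rearrangements are allowed, such as that of Ref.~\cite{hasyim}, are not covered by Eq.~(\ref{arr}).

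In summary, for a liquid of elastically interacting relaxation events in equilibrium, we have bounded the viscosity on both sides by the lifetimes of traps at the percolation threshold. The growth of the interaction range alone leaves the viscosity between two Arrhenius laws. Combined with an exponential density of traps, the elastic interaction gives the VFT law with $A=T_0\ln(1/p_c)$, and a largest trap depth turns it into an Arrhenius law at low temperature.

\end{document}
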